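\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\ovt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}_\ep}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}

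\begin{document}

\title{Inviscid incompressible limits of the Navier--Stokes--Fourier system
with arbitrary Reynolds and P\'eclet numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system on $\R^3$ with
ill prepared data, Mach number $\ep$, viscosity $\ep^a$ and heat conductivity
$\ep^b$. We prove convergence to the incompressible Euler system, coupled to a
transport equation, for all $a,b>0$, provided the data lie within energy
$o(\ep^{3a/2-2})$ of a bounded set in $W^{k,2}$, $k>5/2$. This proviso is not
needed if $a\le 4/3$, nor, for any $a$, if the radiation constant vanishes at a
suitable rate. The exponent $3a/2-2$, and with it the value $4/3$, is optimal
in a class of measure-valued solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

A gas flow with small Mach number and large Reynolds and P\'eclet numbers should
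be incompressible and inviscid to leading order, however these three numbers
compare. We examine how far this can be justified for weak solutions. The
density $\vr$, the temperature $\vt$ and the velocity $\vu$ solve, in
$(0,T)\times\R^3$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p=\nu\Div\bS,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\lambda\Div\frac{\mathbf q}{\vt}=\sigma,\qquad
\sigma=\frac1\vt\Big(\ep^2\nu\,\bS:\nabla\vu-\lambda\frac{\mathbf q\cdot\nabla\vt}{\vt}\Big),\label{i3}
\end{gather}
with
\[
\bS=\mu(\vt)\bD\vu,\qquad \bD\vu=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\bI,
\qquad \mathbf q=-\kappa(\vt)\nabla\vt .
\]
The state at spatial infinity is $(\ovr,\ovt,0)$, where $\ovr,\ovt>0$. The
pressure $p$ contains a radiation term $\frac d3\vt^4$, $d>0$, which the
existence theory requires. The data are ill prepared: the initial velocity is of
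order one, and the initial density and temperature differ from $\ovr,\ovt$ by
order $\ep$. As $\ep,\nu,\lambda\to0$, the target system is
\begin{equation}\label{l1}
\Div\vv=0,\qquad \partial_t\vv+\vv\cdot\nabla\vv+\nabla\Pi=0,\qquad
\partial_t\zeta+\vv\cdot\nabla\zeta=0,
\end{equation}
where $\zeta$ is the limit of $(\vt-\ovt)/\ep$.

The closest earlier work is due to Feireisl and Novotn\'y \cite{FN13}, who
extended the barotropic result of Masmoudi \cite{Mas}. They state convergence,
locally in space and for positive times, when $d$ is fixed, $\nu=\ep^a$,
$\lambda=\ep^b$, $b>0$ and $0<a<10/3$. The same range appears in \cite{FN14}.
The restriction comes from the flux $\vt^3\vu$ of radiation entropy on the
``residual'' set, where the state is far from $(\ovr,\ovt)$. In
\cite[Section 7.4 of the arXiv version]{FN13} this flux is bounded by
$\ep^{5/3-a/2}$. However, the integral to be estimated there carries a factor
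$1/\ep$, which is dropped. With this factor restored, the argument gives
$a<4/3$.

We obtain the following results, with no condition on $b$.
\begin{itemize}
\item For fixed $d$ and \emph{every} $a>0$, the limit holds if the data lie
within energy $o(\ep^{3a/2-2})$ of a bounded subset of $W^{k,2}$. The
perturbation needs no regularity and may contain vacuum.
\item For fixed $d$ and $a\le4/3$, convergence of the data in energy is enough.
The same is true for \emph{every} $a>0$ if $d$ vanishes at a suitable rate, for
instance $d=\nu^2$.
\item In each case, after the acoustic wave is subtracted, the convergence is
strong on the whole of $\R^3$ and uniform up to $t=0$.
\item For fixed $d$, these results extend to a class of measure-valued
solutions, and there they are optimal. In that class the conclusion of
\cite{FN13} fails for every $a>4/3$, so the missing factor cannot be recovered
by any argument that applies to the class.
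\end{itemize}
Our counterexample is not a weak solution. For weak solutions with fixed $d$,
$a>4/3$ and perturbations above the threshold, we neither prove nor disprove
convergence.

The relative entropy inequality, and the idea of treating the dissipative terms
quadratically, come from \cite{FN12}. Acoustic waves are built into the test
functions as in \cite{Mas,FN13}. Uniform estimates for smooth solutions go back
to Klainerman and Majda \cite{KM}; see also Ukai \cite{Uk} and Alazard
\cite{Al}. For unperturbed smooth data, our first result is close to what that
theory and weak--strong uniqueness would give. The new points are the tolerance
for rough perturbations and its exact size. Sending $d$ to zero is an idea used
by Feireisl \cite{Fe} at fixed Mach number, with a damping term and a relation
between $\lambda$ and $d$; see also \cite{FLV}. Measure-valued solutions of
(\ref{i1})--(\ref{i3}) were introduced in \cite{BFN}.

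Section \ref{v} lists the hypotheses and the notions of solution, and
Section \ref{m} states the results. Section \ref{b} contains the uniform bounds.
The central stability estimate is proved in Section \ref{r}. The test functions
are constructed in Section \ref{a}, convergence is proved in Section \ref{c},
and the counterexample is given in Section \ref{o}.

\section{Preliminaries, dissipative solutions}\label{v}

We use the constitutive relations of \cite[Chapter 3]{FNb} and \cite{FN13}. With
$Z=\vr\vt^{-3/2}$,
\begin{equation}\label{h1}
p=\vt^{5/2}P(Z)+\frac d3\vt^4,\quad
\vr e=\frac32\vt^{5/2}P(Z)+d\vt^4,\quad
\vr s=\vr S(Z)+\frac{4d}3\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{h2}
\begin{gathered}
0<\frac{\frac53P(Z)-ZP'(Z)}{Z}<c,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad \lim_{Z\to\infty}S(Z)=0.
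\end{gathered}
\end{equation}
Thus $p_\vr>0$, $s_\vt>0$ and $p_\vt=-\vr^2s_\vr$. The transport coefficients
belong to $C^1[0,\infty)$ and satisfy
\begin{equation}\label{h3}
|\mu'|\le c,\qquad \mu\ge c^{-1}(1+\vt),\qquad
c^{-1}(1+\vt^3)\le\kappa\le c(1+\vt^3).
\end{equation}
The parameters $\nu,\lambda\in(0,1]$ and $d$ depend on $\ep$, and
\begin{equation}\label{h4}
\nu\to0,\qquad\lambda\to0,\qquad \nu^2\le d,\qquad d\to d_0\in[0,\infty)
\quad\text{as }\ep\to0 .
\end{equation}
This includes the case of fixed $d$. We write $\|\cdot\|_q$ for the norm in
$L^q(\R^3)$. Integrals without a domain are taken over $\R^3$, and constants $c$
do not depend on $\ep$.

\subsection{Dissipative solutions}

With $W=(R,Y,\vU)$ we associate $r=\ovr+\ep R$ and $\Theta=\ovt+\ep Y$. A tilde
denotes evaluation at $(r,\Theta,\vU)$, so that $\tilde p=p(r,\Theta)$ and
$\tilde\bS=\mu(\Theta)\bD\vU$. Let $G=e-\vt s+p/\vr$. The relative entropy of
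\cite{FN12} can be written as
\[
\cE[W]=\int\Big(\frac12\vr|\vu-\vU|^2+\ep^{-2}E\Big),\qquad
E=\vr e-\Theta\vr s-\vr\tilde G+\tilde p .
\]
A \emph{dissipative solution} is a trio $(\vr,\vt,\vu)$ with the following
properties.
\begin{itemize}
\item $\vr\ge0$, $\vt>0$, $\cE[0]\in L^\infty(0,T)$, $\vu\in L^2(0,T;W^{1,2})$, and
$\nabla\vt,\nabla\log\vt\in L^2(0,T;L^2)$.
\item The equations (\ref{i1}), (\ref{i2}), and (\ref{i3}) with ``$\ge\sigma$'' in
place of ``$=\sigma$'', hold in distributions, together with the initial
conditions.
\item For all $W\in C_c^\infty([0,T]\times\R^3)$ with $r,\Theta>0$, and a.a.\ $\tau$,
\end{itemize}
\begin{align}
\big[\cE[W]\big]_0^\tau&+\frac1{\ep^2}\int_0^\tau\!\!\int\Theta\sigma
\le\int_0^\tau\!\!\int\Big(\vr(\partial_t\vU+\vu\cdot\nabla\vU)\cdot(\vU-\vu)
+\nu\bS:\nabla\vU\Big)\notag\\
&+\frac1{\ep^2}\int_0^\tau\!\!\int\Big((\tilde p-p)\Div\vU
+\frac\vr r(\vU-\vu)\cdot\nabla\tilde p
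+\frac{r-\vr}r(\partial_t\tilde p+\vU\cdot\nabla\tilde p)\Big)\notag\\
&-\frac1{\ep^2}\int_0^\tau\!\!\int\Big(\vr(s-\tilde s)(\partial_t\Theta+\vu\cdot\nabla\Theta)
+\lambda\frac{\mathbf q}\vt\cdot\nabla\Theta\Big).\label{rei}
\end{align}
The value of $\cE[W]$ at $t=0$ is computed from the data. These are the solutions
used in \cite{FN13,FN14}; their global existence is proved in \cite{JJN}. The
fields $\vr\vu$, $\vr\vu\otimes\vu$, $p-p(\ovr,\ovt)$, $\vr(s-s(\ovr,\ovt))$,
$\vr s\vu$, $\bS$ and $\mathbf q/\vt$ lie in $L^1(0,T;L^1+L^2)$. By density,
(\ref{rei}) therefore extends to $W\in C^1([0,T];W^{4,2})$ with $r,\Theta>0$.

\subsection{Solutions in the mean}

Let $d$ be fixed. A \emph{solution in the mean} is a random trio $(\vr,\vt,\vu)$,
with random data, such that:
\begin{itemize}
\item almost every sample has the regularity listed above, the three $L^2$ norms
have finite second moments, and $\bE\,\cE[0]\in L^\infty(0,T)$;
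\item the weak formulation and (\ref{rei}) hold after taking expectations, for
deterministic test functions;
\item for a.a.\ $t$ and all deterministic $\mathbf V\in W^{1,2}$,
\begin{equation}\label{KS}
\big(\bE\|\vu-\mathbf V\|_6^6\big)^{1/3}\le c\,\bE\|\bD(\vu-\mathbf V)\|_2^2 .
\end{equation}
\end{itemize}
The law of $(\vr,\vt,\vu,\nabla\vu,\nabla\vt)(t,x)$ is then a measure-valued
solution in the spirit of \cite{BFN}, with (\ref{KS}) in the role of the
Korn--Poincar\'e condition. A dissipative solution satisfies (\ref{KS}), by the
Sobolev inequality and the identity
$\|\bD\vw\|_2^2=2\|\nabla\vw\|_2^2+\frac23\|\Div\vw\|_2^2$.

\section{Main results}\label{m}

The \emph{essential set} is the set where $\ovr/2\le\vr\le2\ovr$ and
$\ovt/2\le\vt\le2\ovt$. The \emph{residual set} is its complement. We write
$[\cdot]_\ess$ and $[\cdot]_\res$ for multiplication by their indicator
functions. The energy distance from the state $(\vr,\vt,\vu)$ to $W\in L^2$ is
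defined by
\begin{align*}
\dist(W)^2={}&\Big\|\Big[\frac{\vr-\ovr}\ep\Big]_\ess-R\Big\|_2^2
+\Big\|\Big[\frac{\vt-\ovt}\ep\Big]_\ess-Y\Big\|_2^2\\
&+\big\|\sqrt\vr\,\vu-\sqrt{\ovr}\,\vU\big\|_2^2+\ep^{-2}\big\|[1+\vr e]_\res\big\|_1 .
\end{align*}
Let $\alpha=p_\vr/\vr$, $\beta=p_\vt/\vr$ and $\delta=\vr s_\vt$, evaluated at
$(\ovr,\ovt)$. The numbers $\beta,\delta$ depend on $d$, and we denote their
limits by $\beta_0,\delta_0$. Given $W_0=(R_0,Y_0,\vU_0)\in L^2$, put
\begin{equation}\label{m1}
\vv_0=\mathbf H[\vU_0],\qquad
\zeta_0=\frac{\alpha(\delta_0Y_0-\beta_0R_0)}{\alpha\delta_0+\beta_0^2},
\end{equation}
where $\mathbf H$ is the Helmholtz projection. If $\vv_0\in W^{k,2}$, $k>5/2$, then
(\ref{l1}) has a unique solution with these data and
$\vv\in C([0,T_{\max});W^{k,2})\cap C^1([0,T_{\max});W^{k-1,2})$; see \cite{Kato,KP}.
The slow and acoustic profiles are
\[
W^s=\Big(-\frac\beta\alpha\zeta,\ \zeta,\ \vv\Big),\qquad
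W^a=\Big(\frac{\delta z}{\alpha\delta+\beta^2},\ \frac{\beta z}{\alpha\delta+\beta^2},\ \nabla\Phi\Big),
\]
where
\begin{equation}\label{ac}
\begin{gathered}
\ep\partial_tz+\ovr\Big(\alpha+\frac{\beta^2}\delta\Big)\Delta\Phi=0,\qquad
\ep\partial_t\nabla\Phi+\nabla z=0,\\
z(0)=\alpha R_0+\beta Y_0,\qquad \nabla\Phi(0)=\vU_0-\vv_0 .
\end{gathered}
\end{equation}
Note that $(W^s+W^a)(0)\to W_0$ in $L^2$. Finally, set
\[
\Lambda=d^{1/2}\ep^{4/3}/\nu .
\]

\begin{Theorem}\label{T1}
Assume (\ref{h1})--(\ref{h4}). Let the initial data satisfy $\dist(W_0)\to0$ for
some $W_0\in L^2$ with $\vv_0\in W^{k,2}$, $k>5/2$, and $\zeta_0\in W^{1,\infty}$.
Let $T<T_{\max}$. Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $\Lambda$ is bounded as $\ep\to0$.
\item[(B)] $P,\mu,\kappa\in C^\infty(0,\infty)$, and there is a family $W_{0,\ep}$,
bounded in $W^{k,2}$, such that the relative entropy $h=\cE[W_{0,\ep}]$ of the
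data satisfies $(1+\Lambda)h^{2/3}\to0$.
\end{itemize}
Then every family of dissipative solutions with these data satisfies
\begin{equation}\label{conv}
\operatorname*{ess\,sup}_{t\in(0,T)}\ \dist\big(W^s(t)+W^a(t)\big)\to0
\qquad\text{as }\ep\to0 .
\end{equation}
\end{Theorem}

For $\nu=\ep^a$ and $\lambda=\ep^b$, with arbitrary $b>0$, the theorem covers
three regimes:
\begin{enumerate}
\item $d$ fixed and $0<a\le4/3$, by (A);
\item $d$ fixed, any $a>4/3$, and $h=o(\ep^{3a/2-2})$, by (B);
\item any $a>0$ and $d=\ep^{n}$ with $\max\{0,2a-8/3\}\le n\le2a$, by (A).
\end{enumerate}

The data of \cite{FN13} satisfy the general hypotheses of the theorem. We do not
need the $L^\infty$ bounds on the data assumed there, and in case (A) the acoustic
part of $W_0$ is merely in $L^2$. By Section \ref{disp}, $W^a\to0$ in
$L^\infty(t_0,T;L^2_{\rm loc})$ for every $t_0>0$. Hence (\ref{conv}) implies
$\sqrt\vr\,\vu\to\sqrt{\ovr}\,\vv$ in that space. For fixed $d$ it also implies
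$(\vt-\ovt)/\ep\to\zeta$ there. The normalization of $\zeta_0$ is that of
\cite{FN14}.

\begin{Theorem}\label{T2}
Assume (\ref{h1})--(\ref{h4}), with $d>0$ fixed.

(i) Theorem \ref{T1} holds for solutions in the mean, with $\dist^2$ and $h$
replaced by their expectations.

(ii) Let $P,\mu,\kappa\in C^\infty(0,\infty)$, and let $h\to0$ be positive numbers
with $\Lambda h^{2/3}\to\infty$. Then there are $T>0$,
$\zeta_0,\vu_*\in C_c^\infty$ and, for small $\ep$, solutions in the mean with the
data
\[
\vr_0=\ovr-\ep\frac\beta\alpha\zeta_0,\qquad \vt_0=\ovt+\ep\zeta_0,\qquad
\vu_0=\pm\sqrt h\,\vu_*,
\]
both signs being equally likely, for which (\ref{conv}) fails. More precisely,
$\vt$ is deterministic, and no subsequence of $(\vt-\ovt)/\ep$ converges to
$\zeta_0$ in $\mathcal D'((0,T)\times\R^3)$.
\end{Theorem}

In (ii) we have $W_0=(-\frac\beta\alpha\zeta_0,\zeta_0,0)$, the solution of
(\ref{l1}) is $(\vv,\zeta)=(0,\zeta_0)$, and $\vu_*$ is normalized so that the
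data satisfy $\cE[W_0]=h$. Suitable numbers $h$ exist whenever $\Lambda\to\infty$.
For power laws, therefore, the limit holds for all solutions in the mean and all
data converging in energy if and only if $a\le4/3$.

\section{Uniform bounds}\label{b}

By (\ref{h2}), the function $P(Z)Z^{-5/3}$ decreases to a positive limit, and
$-c/Z\le S'<0$. Together with $P'(0)>0$, this gives
\begin{equation}\label{b1}
\begin{gathered}
\vr e\ge c^{-1}(\vr\vt+\vr^{5/3})+d\vt^4,\qquad 0\le p\le\vr e,\\
0\le S(Z)\le c\,(1+|\log\vr|+\log^+\vt).
\end{gathered}
\end{equation}
We call $W$ \emph{admissible} if
$\ep\|W\|_{W^{1,\infty}}\le c_*:=\frac14\min\{1,\ovr,\ovt\}$. For such $W$,
\begin{equation}\label{b2}
[E]_\ess\approx\big[|\vr-r|^2+|\vt-\Theta|^2\big]_\ess,\qquad
[E]_\res\approx[1+\vr e]_\res,
\end{equation}
uniformly for bounded $d$. This is standard for fixed $d$ \cite{FNb}, and we
check the uniformity. We have $\partial_\vt E=\vr s_\vt(\vt-\Theta)$. The function
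$E(\cdot,\Theta)$ vanishes at $r$ together with its derivative, and its second
derivative is $p_\vr/\vr$. This proves the first relation, and also $E\ge c^{-1}$
on the residual set. By (\ref{b1}),
$|\Theta\vr s+\vr\tilde G|\le\frac12\vr e+c$, which gives the second relation.

The hypothesis $\dist(W_0)\to0$ and (\ref{b2}) bound $\cE[0]$ at $t=0$. Taking
$W=0$ in (\ref{rei}), we obtain
\begin{equation}\label{b3}
\operatorname*{ess\,sup}_{(0,T)}\cE[0]+\ep^{-2}\int_0^T\!\!\int\sigma\le c .
\end{equation}
Write $\cE=\cE[W]$, and let $|\res|$ be the measure of the residual set. From
(\ref{b1})--(\ref{b3}) and $\nu\vt^2\le d^{1/2}\vt^2\le1+d\vt^4$, we get
\begin{equation}\label{b4}
|\res|\le c\ep^2,\qquad
\int\big[1+\vr+\vr S^2+\vr s+p+\nu\vt^2+d\vt^4\big]_\res\le c\ep^2\cE .
\end{equation}
Since also $\|\sqrt\vr-\sqrt{\ovr}\|_2\le c\ep$, it follows that
\begin{equation}\label{b5}
\dist(W)^2\le c\,\cE[W]+c\ep^2\|W\|_\infty^2,\qquad
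\cE[W]\le c\dist(W)^2+c\ep^2\|W\|_\infty^2 .
\end{equation}
Moreover, $\dist(W)\le\dist(W')+c\|W-W'\|_2$.

\section{Relative entropy inequality}\label{r}

Let $D_t=\partial_t+\vU\cdot\nabla$. The residual $\vf=\mathcal N[W]=(f_1,f_2,\vf_3)$
of a test function is
\begin{equation}\label{N}
\begin{aligned}
f_1&=D_tR+\ep^{-1}r\Div\vU,\\
f_2&=r\tilde s_\vt D_tY+\ep^{-1}\tilde p_\vt\Div\vU-N,\qquad
N=\Theta^{-1}\big(\lambda\Div(\tilde\kappa\nabla Y)+\ep\nu\tilde\bS:\nabla\vU\big),\\
\vf_3&=rD_t\vU+\ep^{-2}\nabla\tilde p-\nu\Div\tilde\bS .
\end{aligned}
\end{equation}
If $f_1=0$, then $(r,\Theta,\vU)$ solves (\ref{i1})--(\ref{i3}) with the force
$\vf_3$ and the entropy source $\ep f_2$. Put
\[
\Gamma=1+\|\nabla W\|_\infty+\ep\|\vf\|_\infty
+\ep^2\big(\nu\|\nabla^2\vU\|_\infty^2+\lambda\|\nabla^2Y\|_\infty^2\big).
\]
For admissible $W$,
\begin{equation}\label{r1}
\ep|N|\le c\big(\ep\lambda|\nabla^2Y|+\lambda+\nu\big),\qquad
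|D_tr|+|D_t\Theta|+\ep|N|\le c\Gamma .
\end{equation}

The next estimate has no error term other than the residual. This is essential,
because $h$ may be an arbitrarily high power of $\ep$.

\begin{Proposition}\label{P1}
Let a dissipative solution satisfy (\ref{b3}), and let $W\in C^1([0,T];W^{4,2})$ be
admissible. There are $c$ and $\ep_0$, independent of $W$, such that for
$\ep\le\ep_0$ and a.a.\ $\tau$,
\begin{equation}\label{r2}
\cE(\tau)\le\cE(0)+c\int_0^\tau\Big(\Gamma\cE+\|\vf\|_2\,\cE^{1/2}
+\Lambda\|\nabla W\|_\infty^2\,\cE^{5/3}\Big)\,dt .
\end{equation}
The last term can be omitted if the residual set is empty.
\end{Proposition}

Let $y=\vt/\Theta$. We insert the definition of $\vf_3$ in (\ref{rei}), and add and
subtract $\ep^{-1}(\vt-\Theta)N$. This gives
$[\cE]_0^\tau\le\int_0^\tau(I_\nu+I_\lambda+I_u+I_p+I_s)\,dt$, where
\begin{align*}
I_\nu&=\nu\int\Big(-\frac1y\bS:\nabla\vu+\bS:\nabla\vU+(\vU-\vu)\cdot\Div\tilde\bS
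-(y-1)\tilde\bS:\nabla\vU\Big),\\
I_\lambda&=\frac\lambda{\ep^2}\int\Big(-\Theta\kappa|\nabla\log\vt|^2
+\kappa\nabla\log\vt\cdot\nabla\Theta-(y-1)\Div(\tilde\kappa\nabla\Theta)\Big),\\
I_u&=\int(\vU-\vu)\cdot\Big(\vr(\vu-\vU)\cdot\nabla\vU+\frac\vr r\vf_3
+\nu\frac{\vr-r}r\Div\tilde\bS\Big),\\
I_p&=\frac1{\ep^2}\int\Big((\tilde p-p)\Div\vU-\vr(s-\tilde s)D_t\Theta
+\frac{r-\vr}rD_t\tilde p+\ep(\vt-\Theta)N\Big),\\
I_s&=-\frac1\ep\int\vr(s-\tilde s)(\vu-\vU)\cdot\nabla Y .
\end{align*}
We estimate these five terms in turn.

\subsection{Dissipative terms}

We integrate the third term of $I_\nu$ by parts and use
$\bS:\nabla\vw=\frac12\mu\,\bD\vu:\bD\vw$. The result is
\[
I_\nu=-\frac\nu2\int\Big(\frac\mu y|\bD\vu-y\bD\vU|^2
+(\mu-\tilde\mu)\,\bD\vU:(\bD\vu-y\bD\vU)\Big).
\]
By (\ref{h3}), $\mu/y\ge c^{-1}$ and $|\mu-\tilde\mu|\le c|\vt-\Theta|$. Hence
\[
I_\nu\le-c^{-1}\nu\|\bD(\vu-\vU)\|_2^2+c\|\nabla\vU\|_\infty^2\,\nu\int|\vt-\Theta|^2 .
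\]
Now (\ref{b2}), (\ref{b4}), (\ref{KS}) and $\ep\|\nabla W\|_\infty\le1$ yield, for
some $c_1>0$,
\begin{equation}\label{r3}
I_\nu\le-c_1\nu\|\vu-\vU\|_6^2+c\,\cE .
\end{equation}

Similarly, after integrating the last term of $I_\lambda$ by parts,
\[
I_\lambda=\frac\lambda{\ep^2}\int\Big(-\Theta\kappa|\nabla\log y|^2
+(\tilde\kappa y-\kappa)\nabla\Theta\cdot\nabla\log y\Big).
\]
The quotient $(\tilde\kappa y-\kappa)^2/\kappa$ is at most $c|\vt-\Theta|^2$ for
$y\le4$, and at most $cy^3$ for $y>4$. Since $|\nabla\Theta|\le1$,
\begin{equation}\label{r4}
I_\lambda\le-c^{-1}\frac\lambda{\ep^2}\int\kappa|\nabla\log y|^2+c\,\cE+c\mathcal H,
\qquad \mathcal H=\frac\lambda{\ep^2}\int_{\{y>4\}}y^3 .
\end{equation}
The set $\{y>3\}$ is contained in the residual set. The H\"older and Sobolev
inequalities, applied to $(y^{3/2}-3^{3/2})_+$, therefore give
\begin{equation}\label{r5}
\mathcal H\le c\,|\res|^{2/3}\frac\lambda{\ep^2}\int y^3|\nabla\log y|^2
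\le c\,\ep^{4/3}\frac\lambda{\ep^2}\int\kappa|\nabla\log y|^2 .
\end{equation}
So, for small $\ep$, the negative term in (\ref{r4}) absorbs any fixed multiple
of $\mathcal H$.

\subsection{Velocity terms}

The first term of $I_u$ is at most $c\Gamma\cE$. By (\ref{b4}),
$\int\vr|\vf|^2\le c\|\vf\|_2^2+c\ep^2\|\vf\|_\infty^2\cE$, so the second is at
most $c\|\vf\|_2\cE^{1/2}+c\Gamma\cE$. For the third, let
$g=\|\Div\tilde\bS\|_\infty\le c(\|\nabla^2\vU\|_\infty+\|\nabla W\|_\infty)$. On the
residual set we use $|\vr-r|\le\vr+r$. This term is then at most
\[
c\ep\nu g\,\cE+c\nu g\,|\res|^{5/6}\|\vu-\vU\|_6
\le\frac{c_1}2\nu\|\vu-\vU\|_6^2+c(\ep\nu g+\ep^2\nu g^2)\cE .
\]
Consequently,
\begin{equation}\label{r6}
I_u\le\frac{c_1}2\nu\|\vu-\vU\|_6^2+c\Gamma\cE+c\|\vf\|_2\cE^{1/2}.
\end{equation}

\subsection{Pressure terms}

On the essential set, Taylor's formula gives
\begin{align*}
p-\tilde p&=\tilde p_\vr(\vr-r)+\tilde p_\vt(\vt-\Theta)+O(E),\\
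\vr(s-\tilde s)&=-\frac{\tilde p_\vt}r(\vr-r)+r\tilde s_\vt(\vt-\Theta)+O(E).
\end{align*}
By (\ref{N}) and (\ref{r1}), the integrand of $I_p$ there equals
\[
-\ep\frac{\tilde p_\vr}r(\vr-r)f_1-\ep(\vt-\Theta)f_2+O(\Gamma E).
\]
On the residual set, the first three terms are $O(\Gamma E)$, and so is the fourth
where $y\le4$. Where $y>4$, (\ref{r1}) bounds the fourth term by
$c(\lambda y^3+\nu y^2+\ep^2\lambda|\nabla^2Y|^2)$. Using (\ref{b4}), we conclude
that
\begin{equation}\label{r7}
I_p\le c\|\vf\|_2\cE^{1/2}+c\Gamma\cE+c\mathcal H .
\end{equation}

\subsection{The entropy flux}

The essential part of $I_s$ is at most $c\Gamma\cE$. On the residual set, write
$\vr(s-\tilde s)=\vr(S-\tilde s)+\frac43d\vt^3$. The first summand contributes at
most $c\Gamma\cE$, by the Cauchy--Schwarz inequality and (\ref{b4}). For the
second, $(d\vt^3)^{6/5}\le d^{3/10}(1+d\vt^4)$, so that
$\|[d\vt^3]_\res\|_{6/5}\le cd^{1/4}(\ep^2\cE)^{5/6}$. Therefore
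\begin{align}
I_s&\le c\Gamma\cE+c\,d^{1/4}\ep^{2/3}\|\nabla Y\|_\infty\cE^{5/6}\|\vu-\vU\|_6\notag\\
&\le c\Gamma\cE+\frac{c_1}2\nu\|\vu-\vU\|_6^2+c\Lambda\|\nabla W\|_\infty^2\cE^{5/3}.
\label{r8}
\end{align}
Adding (\ref{r3}), (\ref{r4}) and (\ref{r6})--(\ref{r8}), and using (\ref{r5}),
proves Proposition \ref{P1}. \qed

\begin{Corollary}\label{C1}
In the setting of Proposition \ref{P1}, suppose that
$\int_0^T(\Gamma+\|\nabla W\|_\infty^2)\,dt\le L$, and put
$\varsigma=\cE(0)+\|\vf\|_{L^1(0,T;L^2)}^2$. There is $C(L)$ such that
\[
\operatorname*{ess\,sup}_{(0,T)}\cE\le C(L)\,\varsigma
\]
whenever $\Lambda(C(L)\varsigma)^{2/3}<1$, or the residual set is empty.
\end{Corollary}

\begin{proof}
Let $\mathcal G(\tau)$ be the right-hand side of (\ref{r2}). As long as
$\Lambda\mathcal G^{2/3}\le1$, we have
$\mathcal G'\le c(\Gamma+\|\nabla W\|_\infty^2)\mathcal G+c\|\vf\|_2\mathcal G^{1/2}$,
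and hence $\mathcal G\le C(L)\varsigma$. Since $\mathcal G$ is continuous, this
bound persists up to $T$. If the residual set is empty, the differential
inequality holds without any condition.
\end{proof}

\section{Auxiliary estimates}\label{a}

\subsection{Acoustic waves}\label{disp}

The solution operator of (\ref{ac}) is bounded in every $W^{m,2}$, uniformly in $t$
and $\ep$. Approximate $R_0$, $Y_0$ and $\vU_0-\vv_0$ in $L^2$ by $R_{0,\eta}$,
$Y_{0,\eta}$ and $\nabla\Phi_{0,\eta}$, with Fourier transforms in
$C_c^\infty(\R^3\setminus\{0\})$. The corresponding profile $W^a_\eta$ satisfies
$\sup_{t,\ep}\|W^a-W^a_\eta\|_2\to0$ as $\eta\to0$. The dispersive estimate for the
wave equation \cite{St} gives, for every $m$,
\begin{equation}\label{a1}
\|W_\eta^a(t)\|_{W^{m,2}}\le c(m,\eta),\qquad
\|W^a_\eta(t)\|_{W^{m,\infty}}\le c(m,\eta)(1+t/\ep)^{-1}.
\end{equation}
In particular, $W^a\to0$ in $L^\infty(t_0,T;L^2_{\rm loc})$ for $t_0>0$. If
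$W_0\in W^{k,2}$, we may approximate in $W^{k,2}\subset W^{1,\infty}$, and obtain
\begin{equation}\label{a2}
\int_0^T\|\nabla W^a\|_\infty\,dt\to0\qquad\text{as }\ep\to0 .
\end{equation}

\subsection{Approximate solutions}

\begin{Lemma}\label{L1}
There are a constant $L$ and functions $W_{\ep,\eta}\in C^1([0,T];W^{4,2})$, bounded
in $C([0,T];W^{4,2})$ for fixed $\eta$, such that
\begin{gather*}
\limsup_{\ep\to0}\int_0^T\big(\Gamma+\|\nabla W_{\ep,\eta}\|_\infty^2\big)\,dt<L
\quad\text{for all }\eta\in(0,1),\\
\lim_{\eta\to0}\limsup_{\ep\to0}\Big(\|\mathcal N[W_{\ep,\eta}]\|_{L^1(0,T;L^2)}
+\sup_{[0,T]}\|W_{\ep,\eta}-W^s-W^a\|_2\Big)=0 .
\end{gather*}
\end{Lemma}

\begin{proof}
We have $\zeta\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$ and
$\Pi=(-\Delta)^{-1}\Div\Div(\vv\otimes\vv)\in C^1([0,T];L^2)$. Let
$W^s_\eta=(R^s_\eta,\zeta_\eta,\vv_\eta)$ and $\Pi_\eta$ be spatial mollifications of
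$W^s$ and $\Pi$. Let $Q$ be the quadratic term in the Taylor expansion of $p$ at
$(\ovr,\ovt)$. Define
\[
W_{\ep,\eta}=W^s_\eta+W^a_\eta+\ep(R^{(2)},0,0),\qquad
\ovr\alpha R^{(2)}=\ovr\,\Pi_\eta-Q(R^s_\eta,\zeta_\eta).
\]
Since $p$ is of class $C^3$ and $\alpha R^s_\eta+\beta\zeta_\eta=0$,
\[
\ep^{-2}\nabla\tilde p=\ep^{-1}\ovr\nabla z_\eta+\ovr\nabla\Pi_\eta
+\nabla\big(Q(R,Y)-Q(R^s_\eta,\zeta_\eta)\big)+O(\ep).
\]
Here and below, remainders are measured in $L^2\cap L^\infty$ for fixed $\eta$.
The terms of order $1/\ep$ in (\ref{N}) cancel, by (\ref{ac}) and
$\Div\vv_\eta=0$. Every remaining term containing $W^a_\eta$ has a factor
$W^a_\eta$, $\nabla W^a_\eta$ or $\ep\partial_tW^a_\eta$, multiplied by a function
bounded in $L^2\cap L^\infty$, or else is $O(\ep+\nu+\lambda)$. Thus (\ref{a1}) gives
\[
\mathcal N[W_{\ep,\eta}]=\Big(-\frac\beta\alpha g_\eta,\ \delta g_\eta,\ \ovr\,\mathbf g_\eta\Big)
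+O\big(\ep+\nu+\lambda+(1+t/\ep)^{-1}\big),
\]
where
\[
g_\eta=\vv_\eta\cdot\nabla\zeta_\eta-(\vv\cdot\nabla\zeta)_\eta,\qquad
\mathbf g_\eta=\vv_\eta\cdot\nabla\vv_\eta-(\vv\cdot\nabla\vv)_\eta .
\]
Since $\vv\in L^\infty(0,T;L^2)$ and $\nabla\vv,\nabla\zeta$ are bounded, both
expressions tend to zero in $L^1(0,T;L^2)$ by dominated convergence. This proves
the second assertion. The first follows from (\ref{a1}) and
$\|\nabla W^s_\eta\|_\infty\le\|\nabla W^s\|_\infty$.
\end{proof}

\subsection{Smooth solutions}

In this subsection $P,\mu,\kappa$ are smooth, and $|\cdot|_m$ is the norm in
$W^{m,2}$. We use the classical local theory \cite{MN,Ka} in the following form.
Fix $\ep$, admissible data in $\bigcap_mW^{m,2}$, and a force $\vf$ that is
piecewise smooth in time with values in $\bigcap_mW^{m,2}$. Then
$\mathcal N[W]=\vf$ has a unique local solution with values in
$\bigcap_mW^{m,2}$. It can be continued as long as $|W|_4$ stays bounded and
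$(r,\Theta)$ stays in a compact subset of $(0,\infty)^2$.

\begin{Lemma}\label{L2}
Let $m>5/2$. As long as this solution is admissible,
\begin{multline*}
|W(\tau)|_m^2+\int_0^\tau\big(\nu|\nabla\vU|_m^2+\lambda|\nabla Y|_m^2\big)\,dt\\
\le c\Big(|W(0)|_m+\int_0^\tau|\vf|_m\,dt\Big)^2\exp\Big(c\int_0^\tau\Gamma\,dt\Big),
\end{multline*}
with $c=c(m)$. In particular, it can be continued as long as it is admissible and
$\int\Gamma\,dt$ is finite.
\end{Lemma}

\begin{proof}
We follow \cite{KM}, keeping track of $\nu$ and $\lambda$. Write the system as
\begin{equation}\label{a3}
D_tW+\ep^{-1}\sum_i\mathcal B_i(\ep W)\partial_iW=\mathcal D+\mathbf F,
\end{equation}
where
\[
\mathcal D=\Big(0,\frac N{r\tilde s_\vt},\frac\nu r\Div\tilde\bS\Big),\qquad
\mathbf F=\Big(f_1,\frac{f_2}{r\tilde s_\vt},\frac{\vf_3}r\Big).
\]
The matrix $\mathcal A=\operatorname{diag}(\tilde p_\vr/r,\,r\tilde s_\vt,\,r\bI)$
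makes each $\mathcal A\mathcal B_i$ symmetric. Let $J=(1-\Delta)^{m/2}$ and
$E_m=\int\mathcal AJW\cdot JW\approx|W|_m^2$. We use the product and commutator
estimates of \cite{KP} and Moser's estimate:
\begin{gather*}
|g_1g_2|_m\le c\big(\|g_1\|_\infty|g_2|_m+|g_1|_m\|g_2\|_\infty\big),\\
\|[J,g_1]g_2\|_2\le c\big(\|\nabla g_1\|_\infty|g_2|_{m-1}+|g_1|_m\|g_2\|_\infty\big),\\
|\phi(\ep W)-\phi(0)|_m\le c\ep|W|_m\quad\text{for smooth }\phi .
\end{gather*}
Apply $J$ to (\ref{a3}) and multiply by $\mathcal AJW$. By (\ref{r1}),
$|D_t\mathcal A|+\ep^{-1}|\nabla(\mathcal A\mathcal B_i)|\le c\Gamma$. The
commutators on the left are bounded in $L^2$ by $c\|\nabla W\|_\infty|W|_m$. Also
$|\mathbf F|_m\le c|\vf|_m+c\Gamma|W|_m$.

Denote by $\phi_i$ smooth functions of $\ep W$. The components of $\mathcal D$ are
\[
\lambda\phi_1\Delta Y+\ep\lambda\phi_2|\nabla Y|^2+\ep\nu\phi_3|\bD\vU|^2,\qquad
\nu\phi_4\Div\bD\vU+\ep\nu\phi_5\,\bD\vU\,\nabla Y,
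\]
with $\phi_1,\phi_4\ge c^{-1}$. Put $\Xi=\nu|\nabla\vU|_m+\lambda|\nabla Y|_m$. Recall
that $\ep\|\nabla W\|_\infty\le1$. After commuting $J$ with $\phi_1,\phi_4$ and
integrating by parts, the second order terms contribute at most
\[
-c^{-1}\big(\nu|\nabla\vU|_m^2+\lambda|\nabla Y|_m^2\big)+c\,\Xi|W|_m+c\Gamma|W|_m^2 .
\]
The terms with $\phi_2,\phi_3$ are bounded in $W^{m,2}$ by $c(\Xi+|W|_m)$. The term
with $\phi_5$ is bounded in $W^{m-1,2}$ by $c\nu|W|_m$, and we pair it with
$|rJ\vU|_1\le c(|\nabla\vU|_m+|W|_m)$. By Young's inequality,
\[
E_m'+c^{-1}\big(\nu|\nabla\vU|_m^2+\lambda|\nabla Y|_m^2\big)
\le c\Gamma E_m+c|\vf|_mE_m^{1/2},
\]
and Gronwall's lemma completes the proof.
\end{proof}

\section{Convergence}\label{c}

\subsection{Case (A)}\label{cA}

Apply Corollary \ref{C1} with $W=W_{\ep,\eta}$, which is admissible for fixed $\eta$
and small $\ep$. By (\ref{b5}), Lemma \ref{L1} and the hypothesis on the data,
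$\lim_{\eta\to0}\limsup_{\ep\to0}\varsigma=0$. Since $L$ does not depend on $\eta$
and $\Lambda$ is bounded, the smallness condition of the corollary holds when
$\eta$, and then $\ep$, are small. Thus
\[
\lim_{\eta\to0}\limsup_{\ep\to0}\operatorname*{ess\,sup}_{(0,T)}\cE[W_{\ep,\eta}]=0 .
\]
Now (\ref{b5}) and Lemma \ref{L1} give (\ref{conv}).

The same argument applies, for arbitrary $\Lambda$, to solutions with empty
residual set that are defined on intervals $[0,T_\ep]\subset[0,T]$.

\subsection{Case (B)}

For fixed $\ep$, the relative entropy of the data depends continuously on
$W_{0,\ep}\in W^{k,2}$. After mollification we may therefore assume that
$W_{0,\ep}\in\bigcap_mW^{m,2}$. Since $h\to0$, (\ref{b5}) shows that
$W_{0,\ep}\to W_0$ in $L^2$. Hence $W_0\in W^{k,2}$, and $W^s$, $W^a$ are bounded in
$L^\infty(0,T;W^{k,2})$.

Let $W_\ep$ solve $\mathcal N[W_\ep]=0$ with $W_\ep(0)=W_{0,\ep}$. Put
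\[
L_0=1+\sup_\ep\int_0^T\big(1+\|\nabla W^s\|_\infty\big)\,dt .
\]
Let $[0,T_\ep]\subset[0,T]$ be the largest interval on which $W_\ep$ is admissible
and $\int_0^{T_\ep}\Gamma\,dt\le L_0$. By Lemma \ref{L2}, there is $M$, independent of
$\ep$, such that
\begin{equation}\label{c1}
\sup_{[0,T_\ep]}|W_\ep|_k^2+\int_0^{T_\ep}\big(\nu\|\nabla^2\vU_\ep\|_\infty^2
+\lambda\|\nabla^2Y_\ep\|_\infty^2\big)\,dt\le M .
\end{equation}
The smooth solution associated with $W_\ep$ satisfies (\ref{rei}), and its residual
set is empty. By Section \ref{cA},
\begin{equation}\label{c2}
\sup_{[0,T_\ep]}\|W_\ep-W^s-W^a\|_2\to0 .
\end{equation}
Interpolation with (\ref{c1}) gives the same convergence in $W^{1,\infty}$.
Together with (\ref{a2}) and (\ref{c1}), this yields
\[
\int_0^{T_\ep}\Gamma\,dt\le L_0-1+o(1),\qquad
\sup_{[0,T_\ep]}\ep\|W_\ep\|_{W^{1,\infty}}\to0 .
\]
For small $\ep$ both constraints defining $T_\ep$ are strict, so $T_\ep=T$.

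Finally, apply Corollary \ref{C1} to the given dissipative solution, with
$W=W_\ep$. Here $\vf=0$, $\varsigma=h$ and $L=L_0+cTM$. Since $\Lambda h^{2/3}\to0$,
\[
\operatorname*{ess\,sup}_{(0,T)}\cE[W_\ep]\le C(L)\,h\to0 .
\]
With (\ref{b5}) and (\ref{c2}), this proves (\ref{conv}) and completes the proof of
Theorem \ref{T1}. \qed

\subsection{Solutions in the mean}

To prove Theorem \ref{T2}(i), replace $\int$ by $\bE\int$ in Sections \ref{b} and
\ref{r}, including in all norms of the solution and in $|\res|$. The pointwise
inequalities, the integrations by parts and H\"older's inequality are unaffected.
The Korn and Sobolev inequalities were applied to the solution only in (\ref{r3})
and (\ref{r5}). The first use is covered by (\ref{KS}). The second is unnecessary,
because for fixed $d$ the bound (\ref{b4}) gives $\mathcal H\le c\,\cE$. The test
functions are deterministic, so the rest of the proof is unchanged. \qed

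\section{Optimality}\label{o}

We prove Theorem \ref{T2}(ii). Each sample will contain one small ball, placed at
random, which is either empty or has twice the ambient density. In an empty ball,
radiation carries entropy from hot to cold at no cost in kinetic energy. The free
energy so released pays for a larger ball, and the process runs away in a short
time.

\subsection{The mean flow}

Let $B_n$ be the ball of radius $n$ about the origin. Fix
$\zeta_0\in C_c^\infty(B_1)$ with $\|\nabla\zeta_0\|_2^2=2$. Fix $\vu_*\in C_c^\infty$,
supported outside $B_1$, with $\frac12\ovr\|\vu_*\|_2^2=1$. Take nonnegative
functions $\chi_1\in C_c^\infty(B_5)$ and $\chi_2\in C_c^\infty$, with $\chi_1=1$ on
$B_4$ and $\chi_2=1$ on $B_5$. Two numbers $A_*,\gamma\in(0,1)$ will be fixed below.
The constants $c$ do not depend on them, and $\ep$ is small in terms of them.

Let $t_1=\nu\ep^{-4/3}h^{-2/3}$, so that $t_1\to0$. Define a continuous amplitude
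$A(t)$ as follows. On $[0,t_1]$ it increases linearly from $0$ to $h$. It then
solves
\begin{equation}\label{o1}
A'=\gamma^6\ep^{4/3}\nu^{-1}A^{5/3}
\end{equation}
until it reaches $A_*$, at a time $t_2\le t_1+\frac32\gamma^{-6}t_1$. It decreases
linearly to $0$ on $[t_2,t_3]$, where $t_3=t_2+t_1\to0$, and vanishes afterwards.
Put
\[
j=A'1_{(t_1,t_2)},\qquad K=\gamma(|A'|+A),\qquad \bar A(t)=\max_{[0,t]}A .
\]
Then
\begin{equation}\label{o2}
\int_0^tj=(\bar A(t)-h)_+,\qquad\int_0^tK\le3\gamma\bar A(t).
\end{equation}

Let $W=(R,Y,\vU)$ solve $\mathcal N[W]=\vf$, with
$W(0)=W_0=(-\frac\beta\alpha\zeta_0,\zeta_0,0)$ and
\[
f_1=0,\qquad f_2=j\Delta\zeta_0+\ep K\chi_2,\qquad \vf_3=-\gamma A\nabla(\chi_1^2).
\]
We have $\int|\vf|_4\,dt\le cA_*$. As long as $W$ is admissible and
$\int_0^t\Gamma\le1$, Lemma \ref{L2} gives $|W|_4\le c$, and then
$\int_0^t\Gamma\le c(t+\ep)$. So there is $T>0$, independent of $\ep,\gamma,A_*$,
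such that $W$ exists on $[0,T]$, with
\[
\|W\|_{W^{2,\infty}}\le c|W|_4\le c,\qquad \int_0^T\Gamma\,dt\le1 .
\]

Since $\sum_i\mathcal B_i(0)\partial_iW_0=0$, (\ref{a3}) shows that $V=W-W_0$
satisfies
\[
\partial_tV+\ep^{-1}\sum_i\mathcal B_i(\ep W)\partial_iV=\mathbf F+O(1)
\quad\text{in }L^2 .
\]
Multiplying by $\mathcal AV$, we get $\|V(t)\|_2\le c(t+A_*)$. We now fix $A_*$ so
small that $\int Y\Delta\zeta_0\le-1$ on $[0,t_3]$.

Let $\mathcal F(t)$ be the value of $\cE[0]$ for the state $(r,\Theta,\vU)$, and let
$\tilde\sigma$ be the entropy production of this state. The free energy balance of
the forced system and (\ref{o2}) give
\begin{align}
\mathcal F(\tau)+\frac{\ovt}{\ep^2}\int_0^\tau\!\!\int\tilde\sigma
&=\mathcal F(0)+\int_0^\tau\!\!\int(Yf_2+\vU\cdot\vf_3)\notag\\
&\le\mathcal F(0)+h-(1-c\gamma)\bar A(\tau).\label{o3}
\end{align}

\subsection{The random fields}

Let $X,\xi,\mathbf n$ be independent random variables with the following laws. The
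point $X$ has a density $\varphi\in C_c^\infty(B_3)$, equal to a constant
$\varphi_0>0$ on $B_2$. The sign $\xi$ is uniform on $\{\pm1\}$. The vector
$\mathbf n$ is uniform on $\{\pm\sqrt3\,\mathbf e_i:i=1,2,3\}$, so that
$\bE\,\mathbf n=0$ and $\bE\,\mathbf n\otimes\mathbf n=\bI$. Take
$\psi\in C_c^\infty(B_1)$ with $\int\psi=2/\varphi_0$, and put
\[
\ell=(\gamma^2\ep^2A)^{1/3},\qquad
\vw=-\frac{3\ep j\nabla\zeta_0}{4d\Theta^3},\qquad
\mathbf b=1_{\{\xi=-1\}}\,\ell^{-3}\psi\Big(\frac{x-X}\ell\Big)\vw .
\]
Then $\bE\,\mathbf b=\vw$. Define
\[
\vr=r\big(1+\xi1_{\{|x-X|<\ell\}}\big),\qquad\vt=\Theta,\qquad
\vu=\vU+\mathbf b+\bC\mathbf n,
\]
where the deterministic symmetric matrix $\bC(t,x)$ is chosen below. When $A=0$,
the trio is simply $(r,\Theta,\vU)$. The field $\mathbf b$ is supported in the
vacuum, so
\begin{equation}\label{o4}
\begin{gathered}
\bE\,\vr=r,\qquad\bE\,\vr\vu=r\vU,\qquad
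\bE\,\vr\vu\otimes\vu=r\vU\otimes\vU+r\bC^2,\\
\bE\,\vr s\vu=(\bE\,\vr s)\vU-\ep j\nabla\zeta_0,\qquad
\bE\,\bS=\tilde\bS+\tilde\mu\bD\vw .
\end{gathered}
\end{equation}
In particular, (\ref{i1}) holds in the mean. For any function $F(\vr,\vt)$,
\[
\bE F=F(r,\Theta)+\phi\,\widehat F,\qquad
\widehat F=F(0,\Theta)+F(2r,\Theta)-2F(r,\Theta),
\]
where $\phi=\frac12\varphi*1_{B_\ell}$ is supported in $B_4$ and satisfies
\begin{equation}\label{o5}
|\phi|+|\nabla\phi|\le c\gamma^2\ep^2A,\qquad|\partial_t\phi|\le c\gamma^2\ep^2|A'| .
\end{equation}

\subsection{The balance laws}

\emph{Momentum.} By (\ref{o4}) and the choice of $\vf_3$, equation (\ref{i2}) holds
in the mean if
\[
r\bC^2=\gamma A\chi_1^2\,\bI-\ep^{-2}\phi\,\widehat p\;\bI+\nu\tilde\mu\bD\vw .
\]
The last two terms are supported where $\chi_1=1$. By (\ref{o1}) and (\ref{o5}), they
are bounded in $W^{1,\infty}$ by $c\gamma^2A$. For small $\gamma$ we can therefore
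take $\bC=\chi_1(\gamma A/r)^{1/2}(\bI+O(\gamma))^{1/2}$, and then
$\|\bC\|_{W^{1,\infty}}^2\le c\gamma A$.

\smallskip\emph{Entropy.} Let $\Sigma$ be the expectation of the left-hand side of
(\ref{i3}). The extra flux in (\ref{o4}) cancels the source $\ep j\Delta\zeta_0$, so
\[
\Sigma=\tilde\sigma+\ep^2K\chi_2+\partial_t(\phi\,\widehat{\vr s})
+\Div(\phi\,\widehat{\vr s}\,\vU).
\]
We have $A\le1$ and, by (\ref{r1}), $|D_tr|+|D_t\Theta|\le c(1+|A'|)$. With
(\ref{o5}), this shows that the last two terms are bounded by
$c\gamma\ep^2K\chi_2$.

On the other hand, $\bE|\nabla\mathbf b|^2\le c\,\ell^{-5}\ep^2j^2\chi_2$, and
(\ref{o1}) gives $\nu\ell^{-5}\ep^2j^2=\gamma^{8/3}j$. Hence
\[
\bE\,\sigma\le\tilde\sigma+c\ep^2\nu\big(\ep j+\ell^{-5}\ep^2j^2+\gamma A\big)\chi_2
\le\tilde\sigma+c\gamma\ep^2K\chi_2 .
\]
For small $\gamma$ we obtain the entropy inequality, together with an upper bound:
\begin{equation}\label{o6}
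\bE\,\sigma\le\Sigma\le\tilde\sigma+2\ep^2K\chi_2 .
\end{equation}

\emph{Energy.} By (\ref{o4}), (\ref{o5}) and the bound on $\bC$, we have
$\bE\,\cE[0]\le\mathcal F+c\gamma A$. Combine this with (\ref{o2}), (\ref{o3}) and
(\ref{o6}), and fix $\gamma$ small. We get
\begin{equation}\label{o7}
\bE\,\cE[0](\tau)+\frac{\ovt}{\ep^2}\int_0^\tau\!\!\int\Sigma
\le\mathcal F(0)+h-\frac12\bar A(\tau).
\end{equation}
For the data in the theorem, $\cE[0]$ equals $\mathcal F(0)+h$. The means of their
density, momentum and entropy agree with those of our fields at $t=0$.

\smallskip\emph{Relative entropy inequality.} In this paragraph only,
$(r,\Theta,\vU)$ denotes an arbitrary test trio, and a bar denotes evaluation at
$(\ovr,\ovt)$. The difference
\[
\cE[W]-\cE[0]=\int\Big(\frac12\vr|\vU|^2-\vr\vu\cdot\vU
-\frac{(\Theta-\ovt)\vr s+\vr(\tilde G-\overline G)-\tilde p+\overline p}{\ep^2}\Big)
\]
is affine in $(\vr,\vr\vu,\vr s)$. As in \cite{FN12}, we test the mean equations for
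mass, momentum and entropy with
$\frac12|\vU|^2-\ep^{-2}(\tilde G-\overline G)$, $-\vU$ and $-\ep^{-2}(\Theta-\ovt)$,
respectively, and add (\ref{o7}). The relations
$\mathrm d\tilde G=\mathrm d\tilde p/r-\tilde s\,\mathrm d\Theta$ and
$\int\Div(\tilde p\vU)=0$ then give the expectation of (\ref{rei}), with $\Sigma$ in
place of $\bE\,\sigma$. By (\ref{o6}), (\ref{rei}) holds in the mean.

\smallskip\emph{Condition (\ref{KS}).} The fields $\mathbf b-\vw$ and $\bC\mathbf n$ are
independent and have mean zero. Hence
\[
\bE\|\nabla(\vu-\mathbf V)\|_2^2=\|\nabla(\vU+\vw-\mathbf V)\|_2^2
+\bE\|\nabla(\mathbf b-\vw)\|_2^2+\bE\|\nabla(\bC\mathbf n)\|_2^2 .
\]
For every sample,
$\|\nabla(\bC\mathbf n)\|_2^2\le3\,\bE\|\nabla(\bC\mathbf n)\|_2^2$ and
$\|\nabla(\mathbf b-\vw)\|_2^2\le c\,\ell^{-5}\ep^2j^2$. Moreover, since $\ell$ is small,
\begin{align*}
\bE\|\nabla(\mathbf b-\vw)\|_2^2
&\ge\tfrac14\varphi_0\ell^{-5}\|\nabla\psi\|_2^2\|\vw\|_2^2-c\,\ell^{-3}\|\nabla\vw\|_2^2\\
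&\ge c^{-1}\ell^{-5}\ep^2j^2 .
\end{align*}
So $\|\nabla(\vu-\mathbf V)\|_2^2\le c\,\bE\|\nabla(\vu-\mathbf V)\|_2^2$ for every
sample, and (\ref{KS}) follows from the Sobolev and Korn inequalities. Thus
$(\vr,\vt,\vu)$ is a solution in the mean.

\subsection{Conclusion}

Since $W$ is bounded in $W^{4,2}$,
\[
\mathcal F=\frac12\int\big(\alpha R^2+\delta Y^2+\ovr|\vU|^2\big)+O(\ep).
\]
Multiplying the momentum equation for $W$ by $\ep$, we see that
$\nabla(\alpha R+\beta Y)\to0$ in distributions. Hence $\alpha R+\beta Y\to0$ weakly
in $L^2((0,T)\times\R^3)$. Suppose that $Y=(\vt-\ovt)/\ep\to\zeta_0$ in
distributions along a subsequence. Then $(R,Y)\to(-\frac\beta\alpha\zeta_0,\zeta_0)$
weakly in $L^2$, and lower semicontinuity gives
\[
\liminf_{\ep\to0}\int_0^T\big(\mathcal F(t)-\mathcal F(0)\big)\,dt\ge0 .
\]
But (\ref{o3}) gives $\mathcal F(t)-\mathcal F(0)\le h-\frac12\bar A(t)$, and
$\bar A(t)=A_*$ for $t\ge t_2$. As $h,t_2\to0$, the limit inferior is at most
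$-\frac12A_*T$. This contradiction proves Theorem \ref{T2}. \qed

\section{Concluding remarks}

\begin{itemize}
\item Radiation is the only source of the threshold. It enters through (\ref{r8}),
and (\ref{o1}) is the differential equation that saturates this estimate. A
perturbation of energy $h$ can empty a ball of radius $(\ep^2h)^{1/3}$. For fixed
$d$, the condition $\Lambda h^{2/3}\to0$ says that this radius is small compared
with the viscous length $\sqrt\nu$.

\item For dissipative solutions with fixed $d$ and $a>4/3$, it remains open whether
convergence of the data in energy is enough. This includes the part
$4/3<a<10/3$ of the range stated in \cite{FN13}, when (B) fails. By
Theorem \ref{T2}, a proof would need information that is lost on taking
expectations, for instance through test functions that depend on the solution.
\end{itemize}

\end{document}
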